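\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Universal bounds on the critical probability for percolation on\\
Poisson-Laguerre, Johnson-Mehl and confetti tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study cell percolation on tessellations of $\R^d$ generated by balls growing from the points of a
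Poisson process. The norm, the birth times and the manner of growth are essentially arbitrary, so that
Voronoi, Johnson-Mehl, Laguerre and confetti percolation are all included, also with heavy-tailed weights.
For Euclidean Poisson-Voronoi percolation, Balister, Bollob\'as and Quas~\cite{BBQ} showed that the critical
probability $p_c$ equals $2^{-d}$ up to a factor polynomial in $d$.

We prove that $c^d \leq p_c \leq 1-c^d$ and $p_c \leq d^{O(1)}2^{-d}$ throughout this class, with absolute
constants. So, up to a polynomial factor, no model in the class has a larger threshold than the Voronoi model.
Under a log-concavity condition we prove a matching lower bound. This determines the exponential order of
$p_c$ for Voronoi, Johnson-Mehl, $\beta$-Voronoi, Gaussian-Voronoi and confetti percolation in every norm.
Some such condition is needed: for a suitable $\beta'$-Voronoi tessellation, $p_c \leq d^{O(1)}5^{-d/2}$.
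\end{abstract}

\section{Introduction and statement of results.}

We consider percolation on tessellations that arise when balls grow from random nuclei and each point of
space goes to the ball that reaches it first. Fix $d\geq 2$ and a norm $\norm{\cdot}$ on $\R^d$, and let
$\vol$ be Lebesgue measure, normalised so that the unit ball has volume one.
A {\em growth law} consists of a $\sigma$-finite measure $\mu$ on a standard Borel space $\mathcal M$ of marks
and, for each mark $m$, a non-decreasing, left-continuous function $f_m:[0,\infty)\to(-\infty,\infty]$,
jointly measurable in $m$ and its argument. We interpret $f_m(r)$ as the time at which a ball with mark $m$
attains radius $r$. Let $\mathcal Z$ be a Poisson process on $\R^d\times\mathcal M$ with intensity measure
$\vol\otimes\mu$. The {\em cell} of $(z,m)\in\mathcal Z$ is
$$ C(z,m) := \left\{ x\in\R^d : f_m(\norm{x-z}) \leq f_{m'}(\norm{x-z'}) \text{ for all } (z',m')\in\mathcal Z\right\}. $$
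Independently, each point of $\mathcal Z$ (together with its cell) is made black with probability $p$ and white
otherwise. A {\em black cluster} is a path component of the union of the black cells, and the
{\em critical probability} is
$$ p_c := \inf\left\{ p : \Prob_p(\text{some black cluster is unbounded})>0 \right\}. $$

The intensity of the balls that have radius at least $r$ at time $t$ is $N_t(r)$, where
$$ N_t(r) := \mu\left(\{m : f_m(r)\leq t\}\right), \qquad\text{and we set}\qquad D(t) := \sup_{r>0}\, r^d N_t(r). $$
We call the growth law {\em admissible} if there is a $t^*\in(-\infty,\infty]$ such that:
\begin{itemize}
\item[{\bf(A1)}] for each $t<t^*$ we have $N_t(0)<\infty$ and $\int_0^\infty r^{d-1}N_t(r)\,{\rm d}r<\infty$;
\item[{\bf(A2)}] for each $t<t^*$ and $\mu$-almost every $m$, the function $f_m$ takes the value $t$ at most once;
\item[{\bf(A3)}] $D(t)\to\infty$ as $t\nearrow t^*$.
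\end{itemize}
Condition {\bf(A1)} says that the balls present at time $t$ form a locally finite family, and {\bf(A2)} rules out
jumps of the radii at a deterministic time. Condition {\bf(A3)} is automatic if $t^*=\infty$, $\mu\neq0$ and the
$f_m$ are finite. The following standard models are all admissible. In the table, $b$ is a birth time (or weight),
$\sigma>0$ is a random variable with $\mathbb E\sigma^d<\infty$, and $t^*=\infty$ except in the $\beta'$-model, where $t^*=0$.

\begin{center}\small
\begin{tabular}{llll}
model & $f(r)$ & $\mu$ & $N_t(r)$, up to a constant\\ \hline
Voronoi & $r$ & a point mass & $1_{\{r\leq t\}}$\\
random speeds & $r/\sigma$ & law of $\sigma$ & $\Prob(\sigma t\geq r)$\\
Johnson-Mehl & $b+r$ & ${\rm d}b$, $b>0$ & $(t-r)_+$\\
$\beta$-Voronoi, $\beta>-1$ & $b+r^2$ & $b^\beta{\rm d}b$, $b>0$ & $(t-r^2)_+^{\beta+1}$\\
Gaussian-Voronoi & $b+r^2$ & $e^b{\rm d}b$, $b\in\R$ & $e^{t-r^2}$\\
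$\beta'$-Voronoi, $\beta>\frac d2+1$ & $b+r^2$ & $|b|^{-\beta}{\rm d}b$, $b<0$ & $(r^2+|t|)^{1-\beta}$\\
confetti & $b$ if $r\leq\sigma$, else $\infty$ & ${\rm d}b\,\otimes$ law of $\sigma$, $b>0$ & $t_+\Prob(\sigma\geq r)$
\end{tabular}
\end{center}

\noindent
More generally, $f(r)=b+r^2$ with an arbitrary measure for $b$ gives the {\em Poisson-Laguerre tessellations}.

For the Voronoi model with the Euclidean norm, Balister, Bollob\'as and Quas~\cite{BBQ} proved that
$0<p_c<1$ and that, for large $d$,
\begin{equation}\label{eq:BBQ}
 \frac{2^{-d}}{9d\ln d} \leq p_c \leq C\cdot 2^{-d}\sqrt d\,\ln d.
\end{equation}
How much of this survives for other norms and other growth laws? Once the weights are unbounded, cells of
very different sizes coexist, a single cell can have an enormous number of neighbours, and correlations can decay
arbitrarily slowly. It is then not clear that there is a phase transition at all. Our first result says that
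there always is one, and that no choice of growth law can push it close to zero or one.

\begin{theorem}\label{thm:uniform}
For every $d\geq2$, every norm on $\R^d$ and every admissible growth law,
$$ 10^{-7d}\leq p_c\leq 1-10^{-7d}. $$
\end{theorem}

Our main result concerns high dimensions. We call a growth law {\em log-concave} if $r\mapsto N_t(r)$ is
log-concave on $[0,\infty)$ for each $t<t^*$.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that, for every $d\geq d_0$, every norm on $\R^d$ and every admissible
growth law,
$$ p_c\leq d^{35}\,2^{-d}. $$
If the growth law is log-concave, then also $p_c\geq d^{-5}\,2^{-d}$.
\end{theorem}

\noindent
In particular the supremum of $p_c$ over all norms and all admissible growth laws is $2^{-d}$ up to a polynomial
factor. Inspecting the last column of the table gives:

\begin{corollary}\label{cor:models}
We have $\log_2(1/p_c)=d+O(\ln d)$ for Voronoi, Johnson-Mehl, $\beta$-Voronoi and Gaussian-Voronoi percolation, and for
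confetti percolation with leaves of equal size. The error term is uniform over all norms and all $\beta>-1$.
\end{corollary}

The lower bound of Theorem~\ref{thm:main} does not extend to all growth laws. It fails for one of the models in the table.

\begin{theorem}\label{thm:betaprime}
For the Euclidean $\beta'$-Voronoi tessellation with $\beta=d/2+2$ we have $p_c\leq d^{36}\,5^{-d/2}$ for all
sufficiently large $d$.
\end{theorem}

\noindent
We have not tried to optimise the constants. For the Euclidean Voronoi model the powers of $d$ in~\eqref{eq:BBQ} are
better than ours. Theorems~\ref{thm:uniform} and~\ref{thm:betaprime} show that the infimum of $p_c$ over the whole
class is $e^{-\Theta(d)}$, but we do not determine the rate.

\vspace{1ex}

{\bf Related work.}
Most of what is known about these percolation models concerns the plane. Bollob\'as and Riordan proved that $p_c=1/2$ for planar
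Voronoi~\cite{BR06} and Johnson-Mehl~\cite{BR08} percolation. The same was shown for confetti percolation
by Hirsch~\cite{Hirsch} (squares) and M\"uller~\cite{Muller} (discs). Planar models with bounded random speeds or leaf sizes
are treated in~\cite{ATT,GhoshRoy}. In general dimension, Duminil-Copin, Raoufi and Tassion~\cite{DRT} proved that
the phase transition of Voronoi percolation is sharp. Ziesche~\cite{Ziesche} gave mixing and tameness
conditions under which a stationary tessellation has $0<p_c<1$. We understand that a sharpening of~\eqref{eq:BBQ}, again for
the Euclidean Voronoi model, has been announced by Conijn, Irlbeck, Kabluchko and M\"uller.
For the construction and geometry of Poisson-Laguerre tessellations we refer to~\cite{GKT,GW,LZ}.
We are not aware of earlier bounds on $p_c$ that are uniform in the growth law, or of earlier results on its
order in high dimensions for the other models in the table.

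For the Poisson Boolean model, Gou\'er\'e~\cite{Gouere08,Gouere09} showed that there is a subcritical phase as soon as the radii have
a finite $d$-th moment. Our Lemma~\ref{lem:multiscale} is a version of his renormalisation argument.
Peled~\cite{Peled} proved a bound in the spirit of Theorem~\ref{thm:uniform} for site percolation on packings of fat
sets. Penrose~\cite{Penrose96} found the high-dimensional threshold for equal Euclidean balls, and Gou\'er\'e and
Marchand~\cite{GM16,GM18} discovered that mixing two radii can lower it by an exponential factor. Their mechanism, in
which small balls bridge the gaps between large ones, is the one behind Theorem~\ref{thm:betaprime}.
For percolation of the vacant set see~\cite{ATT,Penrose18} and, in high dimensions,~\cite{CM}.

\subsection{The structure of the paper.}

After a sketch of the arguments, Section~\ref{sec:prelim} collects the standard tools we need.
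In Section~\ref{sec:setup} we stop the growth at a suitable time, and Section~\ref{sec:multiscale} contains the
multiscale lemma. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform} and the lower bound of
Theorem~\ref{thm:main} in Section~\ref{sec:logconcave}. Sections~\ref{sec:ribbons} and~\ref{sec:explore} develop a criterion
for percolation, which we apply to Theorem~\ref{thm:main} in Section~\ref{sec:wrap} and to
Theorem~\ref{thm:betaprime} in Section~\ref{sec:betaprime}. Two routine proofs are in the Appendix.

\subsection{Informal sketch of the proofs.}

We never examine individual cells. Instead we freeze the growth at a deterministic time $T$, which leaves two independent
Boolean models, one black and one white. A point that is covered by one colour only has that colour in the tessellation.
It would be natural to choose $T$ by prescribing the covered fraction of space, but this fraction can be spread
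over any number of length scales. We prescribe $D(T)$ instead. Then {\em every} scale has density at most $D(T)$ and
{\em one} scale, which we take as the unit of length, has exactly this density.

For the lower bounds we let $D(T)$ be of order $d^2$. The white balls then cover everything but some rare holes.
For small $p$ the black balls are sparse at every scale, and together with the holes they still do not percolate.

For the upper bound we let $D(T)$ be a negative power of $d$. A unit ball then meets many black balls as soon as $p$
exceeds $2^{-d}$ by a polynomial factor. The difficulty is to get past the white balls. There are exponentially
more of them, they are far above their own percolation threshold, and they may cover all but an arbitrarily small fraction
of space. However, their trace on any three-dimensional affine subspace is sparse at every scale.
We therefore look for a chain of black balls that contains a narrow two-dimensional {\em ribbon}, no two consecutive pieces of which
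carry a long white path. Planar duality then yields a black path along the ribbon.

The chain is built one step at a time, and its projection onto a fixed plane follows a square grid. Steering a high-dimensional
cluster by such a projection is a familiar device, see~\cite{Penrose96}. Here we also give every step a small push towards
the plane. This keeps the chain within a polynomial distance of the plane, so that the large white balls act as a fixed, sparse set
of planar obstacles.

\section{Notation and preliminaries.\label{sec:prelim}}

We write $B(x,r):=\{y:\norm{y-x}\leq r\}$, so that $\vol(B(x,r))=r^d$. Distances and diameters refer to $\norm{\cdot}$.
All constants implicit in $O(\cdot)$ are absolute, and ``for large $d$'' means for all $d$ above an absolute constant.

By John's theorem~\cite{John} we can choose linear coordinates such that the Euclidean norm $|\cdot|$ satisfies
\begin{equation}\label{eq:john}
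\norm{x}\leq |x|\leq d\,\norm{x} \qquad (x\in\R^d).
\end{equation}
(If $\norm{\cdot}$ is Euclidean we take $|\cdot|=\norm{\cdot}$.) A comparison of volumes shows:
\begin{equation}\label{eq:cover}
\begin{array}{l}
\text{in a $k$-dimensional normed space, a subset $X$ of a ball of radius $\Delta$ can be}\\
\text{covered by at most $(1+2\Delta/r)^k$ balls of radius $r$ with centres in $X$.}
\end{array}
\end{equation}
We also use Anderson's inequality~\cite{Anderson}: if $U=-U$ and $W=-W$ are convex and $W$ is bounded, then
\begin{equation}\label{eq:anderson}
\vol(W\cap(U+x))\leq\vol(W\cap U) \qquad (x\in\R^d).
\end{equation}

From the theory of Poisson processes we need the multivariate Mecke formula~\cite[Theorem 4.4]{LP}, in the form that the expected
sum of a function over $k$-tuples of distinct points is its integral against the $k$-th power of the intensity measure.
We also need the Harris-FKG inequality~\cite[Theorem 20.4]{LP}, by which an increasing and a decreasing event are negatively correlated.

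We call a set {\em simple} if it is the union of a locally finite family of compact convex sets.
The next two lemmas are standard; for the second compare~\cite{GrimmettMarstrand}. Proofs are given in the Appendix.

\begin{lemma}\label{lem:duality}
Let $H\subseteq\R^2$ be the half-strip $[0,\infty)\times[-1,1]$, or a wedge $\{(t,u):t\geq t_0, |u|\leq t\}$ with $t_0>0$.
If $X\subseteq H$ is simple and no path in $X$ joins the two unbounded sides of $H$, then $H\setminus X$ has an unbounded
path component.
\end{lemma}

\begin{lemma}\label{lem:domination}
Suppose that sites of $\Z^2$ are tested one at a time, each at most once, and that the next site is determined by the earlier
outcomes. Suppose that each test fails with conditional probability at most $q<1$ given the earlier outcomes. Then, on an extended
probability space, the set of failed sites is contained in a random set that includes each site independently with
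probability $q$.
\end{lemma}

\section{Proofs.}

\subsection{Setup.\label{sec:setup}}

Throughout, we fix a norm and an admissible growth law.

\begin{lemma}\label{lem:stop}
For every $a>0$ there are $T<t^*$ and $\ell>0$ such that $D(T)=\ell^dN_T(\ell)=a$.
\end{lemma}

\begin{proof}
Let $r_t(m):=\sup(\{0\}\cup\{r:f_m(r)\leq t\})$. For $r>0$, left-continuity gives that $r_t(m)\geq r$ if and only if
$f_m(r)\leq t$. So $N_t(r)=\mu(r_t\geq r)$, and $r_t\in L^d(\mu)$ for $t<t^*$ by {\bf(A1)}.

Let $t_n\to t<t^*$ and let $m$ be as in {\bf(A2)}. If $r>r_t(m)$ then $f_m(r)>t$. If $0<r<r_t(m)$ then $f_m(r)<t$, as
otherwise $f_m$ would equal $t$ on an interval. Hence $r_{t_n}(m)\to r_t(m)$. Also $r_t(m)=0$ for $t<f_m(0)$.
By dominated convergence, $t\mapsto r_t$ is continuous in $L^d(\mu)$ and tends to zero as $t\to-\infty$.

For $0<\theta<1$, if $r_{t'}\geq r$ then $r_t\geq(1-\theta)r$ or $|r_{t'}-r_t|\geq\theta r$. So Markov's inequality gives
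$$ D(t')\leq(1-\theta)^{-d}D(t)+\theta^{-d}\int|r_{t'}-r_t|^d\,{\rm d}\mu, \qquad D(t)\leq\int r_t^d\,{\rm d}\mu. $$
Thus $D$ is continuous on $(-\infty,t^*)$ and tends to zero at $-\infty$. By {\bf(A3)} it takes the value $a$ at some $T$.
The function $r\mapsto r^dN_T(r)$ is upper semicontinuous and, by {\bf(A1)}, tends to zero at $0$ and at $\infty$. It therefore attains its supremum.
\end{proof}

Each of the proofs below starts by choosing a {\em level} $a$ and a time $T$ with $D(T)=a$. We write $N:=N_T$ and let $\nu$ be the
finite measure on $[0,\infty)$ with $\nu([r,\infty))=N(r)$. By {\em the balls} we mean the sets $B(z,r_T(m))$, for those $(z,m)\in\mathcal Z$
that have $f_m(0)\leq T$. The centres and radii of the black and the white balls form independent Poisson processes with intensity measures
$p\vol\otimes\nu$ and $(1-p)\vol\otimes\nu$. By {\bf(A1)} the balls almost surely form a locally finite family.
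A point lies in a ball precisely if the corresponding nucleus reaches it by time $T$. Therefore:
\begin{equation}\label{eq:colour}
\begin{array}{l}
\text{a point that lies in a ball of one colour, and in no ball of the other colour,}\\
\text{lies in a cell of the first colour and in no cell of the second.}
\end{array}
\end{equation}

Taking $\ell$ as the new unit of length replaces $N(r)$ by $\ell^dN(\ell r)$, and changes neither $D(T)$ nor $p_c$.
Except in Section~\ref{sec:betaprime} we use the $\ell$ of Lemma~\ref{lem:stop}, so that $N(1)=a$.
In any unit of length we have $N(r)\leq ar^{-d}$, and hence
\begin{equation}\label{eq:M}
M(r):=\int_{(r,10r]}s^d\,\nu({\rm d}s)\leq r^dN(r)+\int_r^{10r}d\,s^{d-1}N(s)\,{\rm d}s\leq a(1+d\ln10)\leq 3da.
\end{equation}
Moreover $\sum_{n\geq0}M(10^nr)<\infty$ for every $r>0$, by {\bf(A1)}.

\subsection{A multiscale lemma.\label{sec:multiscale}}

We call a subset $\Sigma$ of a normed space {\em thin} if the supremum of the diameters of the paths in $\Sigma$ that meet
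$B(0,R)$ is $o(R)$ as $R\to\infty$. All path components of a thin set are bounded. Furthermore, in dimension at least two,
\begin{equation}\label{eq:thin}
\text{the complement of a thin, simple set has an unbounded path component.}
\end{equation}
To see this, apply Lemma~\ref{lem:duality} to a wedge in a plane through the origin. A path from $(t,t)$ to the opposite side of the wedge has
diameter at least a constant multiple of $t$, so a thin set contains no such path once $t_0$ is large enough.

The following lemma is Gou\'er\'e's argument~\cite{Gouere08,Gouere09}, in a form that we can apply in several different spaces.

\begin{lemma}\label{lem:multiscale}
Let $V$ be a $k$-dimensional normed space, let $R_0>0$ and put $R_n:=10^nR_0$. Let $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ be random simple
subsets of $V$ such that $\Sigma_n\cap X$ and $\Sigma_n\cap X'$ are independent whenever $X,X'$ are compact sets at distance more
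than $2R_n$. Define
\begin{align*}
\phi_n&:=\sup_{x\in V}\Prob\left(\text{a path in $\Sigma_n$ joins $B(x,R_n)$ to $\partial B(x,2R_n)$}\right),\\
\psi_n&:=\sup_{x\in V}\Prob\left(\text{$\Sigma_{n+1}\setminus\Sigma_n$ meets $B(x,20R_n)$}\right).
\end{align*}
Suppose that $\eps\leq\frac12\cdot1000^{-k}$, that $\phi_0\leq\eps$, and that $\psi_n\leq\eps/2$ for all $n$. Then $\phi_n\leq\eps$ for all $n$.
If in addition $\sum_n\psi_n<\infty$, then $\Sigma:=\bigcup_n\Sigma_n$ is almost surely thin.
\end{lemma}

\begin{proof}
Write $A_n(x)$ for the event in the definition of $\phi_n$. It is determined by $\Sigma_n\cap B(x,2R_n)$.
Using~\eqref{eq:cover}, cover the spheres $\partial B(x,10R_n)$ and $\partial B(x,20R_n)$ by at most $21^k$, respectively $41^k$, balls of radius $R_n$
centred on these spheres. Suppose that $A_{n+1}(x)$ holds and that $\Sigma_{n+1}$ agrees with $\Sigma_n$ on $B(x,20R_n)$. Then a path in $\Sigma_n$
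meets both spheres, so $A_n(y)\cap A_n(y')$ holds for some centre $y$ on the first sphere and some centre $y'$ on the second.
The balls $B(y,2R_n)$ and $B(y',2R_n)$ are at distance at least $6R_n$. Hence
$$ \phi_{n+1}\leq1000^k\phi_n^2+\psi_n. $$
By induction, $\phi_n\leq\eps$ and $\phi_{n+1}\leq\phi_n/2+\psi_n$ for all $n$.

If $\sum\psi_n<\infty$, it follows that $\sum\phi_n<\infty$. Fix a positive integer $K$. For each $n$, cover $B(0,KR_n)$ by at most $(1+2K)^k$ balls $B(y,R_n)$.
By the Borel-Cantelli lemma, almost surely, for all large $n$ and all these $y$, the event $A_n(y)$ fails and $\Sigma_{n+1}$ agrees with $\Sigma_n$
on $B(y,20R_n)$. In particular $\Sigma_{n+1}$ agrees with $\Sigma_n$ on $B(0,(K+2)R_n)$. As these balls increase with $n$, the set $\Sigma$ itself agrees
with $\Sigma_n$ on $B(0,(K+2)R_n)$ for all large $n$. A path in $\Sigma$ that meets $B(0,KR_n)$ is then confined to some $B(y,2R_n)$.
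So, for all large $R$, every path in $\Sigma$ that meets $B(0,R)$ has diameter at most $40R/K$. Since $K$ was arbitrary, $\Sigma$ is thin.
\end{proof}

\subsection{The bounds that hold in every dimension.\label{sec:uniform}}

Let $p\leq1/2$, and fix a maximal set $\mathcal N\subseteq\R^d$ whose points have pairwise distances greater than $1/d$. For $y\in\mathcal N$, we call
$B(y,1/d)$ a {\em hole} if no white ball of radius at least one has its centre in $B(y,1-1/d)$.
The sets $B(y,1/d)$ cover $\R^d$, and each one that is not a hole is contained in a white ball. Let
$$ \Sigma := \text{the union of the black balls and the holes.} $$
This is a simple set. By~\eqref{eq:colour} it contains all black cells, and its complement is contained in the union of the white cells. So by~\eqref{eq:thin}:
\begin{equation}\label{eq:goal}
\text{if $\Sigma$ is thin, then all black clusters are bounded and some white cluster is unbounded.}
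\end{equation}
Since $N(1)=a$ and $(1-1/d)^d\geq1/4$, a given $y\in\mathcal N$ gives rise to a hole with probability at most $e^{-a/8}$.
Counting the relevant $y$ by a comparison of volumes, we find
\begin{equation}\label{eq:holes}
\Prob(\text{some hole meets }B(x,R))\leq(2dR+3)^d\,e^{-a/8}.
\end{equation}
Note also that the holes meeting a set $X$ are determined by the white balls centred within distance one of $X$.

\begin{proofof}{Theorem~\ref{thm:uniform}}
Let $p\leq10^{-7d}$ and choose the level $a:=64d^2$. We apply Lemma~\ref{lem:multiscale} with $V=\R^d$, $\eps=\frac12\cdot1000^{-d}$
and $R_0=10^{-j}$ for a large integer $j$. Let $\Sigma_n$ consist of the black balls of radius at most $R_n$ and, if $R_n\geq1$, the holes.
The independence assumption holds, and $\phi_0\leq N(0)(2R_0)^d\leq\eps$ once $j$ is large enough.

By~\eqref{eq:M}, the expected number of black balls with radius in $(R_n,10R_n]$ that meet $B(x,20R_n)$ is at most
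$$ p\cdot21^dM(R_n)\leq192\,d^3\cdot21^d\cdot10^{-7d}\leq\eps/4, $$
where we used $1536\,d^3\leq400^d$. The holes contribute to $\psi_n$ only when $R_n=1/10$. By~\eqref{eq:holes} their contribution is at most
$(4d+3)^de^{-8d^2}\leq e^{-6d^2}\leq\eps/4$. So $\psi_n\leq\eps/2$ for all $n$, and $\sum\psi_n<\infty$ because $\sum M(R_n)<\infty$.

Thus $\Sigma$ is almost surely thin. The first conclusion of~\eqref{eq:goal} gives the lower bound on $p_c$. The second gives the upper bound,
after we exchange the colours.
\end{proofof}

\subsection{Log-concave growth laws.\label{sec:logconcave}}

For a log-concave law we can control the scales near the unit of length by counting chains of balls, and start the multiscale lemma above these scales.

\begin{proposition}\label{prop:lower}
For large $d$, every log-concave admissible growth law has $p_c\geq d^{-5}2^{-d}$.
\end{proposition}

\begin{proof}
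Let $p\leq d^{-5}2^{-d}$ and choose the level $a:=d^2$. If $N(r)>0$ and $0<\theta<1$, then
$$ \ln a+\theta\ln(N(r)/a)\leq\ln N(1+\theta(r-1))\leq\ln a-d\ln(1+\theta(r-1)). $$
The first inequality is log-concavity and the second is $D(T)=a$. Letting $\theta\searrow0$ we obtain
\begin{equation}\label{eq:tangent}
N(r)\leq a\,e^{-d(r-1)}\qquad(r\geq0).
\end{equation}

We apply Lemma~\ref{lem:multiscale} with $V=\R^d$, $\eps=\frac12\cdot1000^{-d}$ and $R_0=d^3$. Let $\Sigma_0$ consist of the holes and the black
balls of radius at most $d$. For $n\geq1$ let $\Sigma_n$ consist of the holes and the black balls of radius at most $R_n$. By~\eqref{eq:tangent},
$$ \psi_0\leq(30d^3)^d\,d^2e^{-d(d-1)},\qquad \psi_n\leq(30R_n)^d\,d^2e^{-d(R_n-1)}\quad(n\geq1). $$
These bounds are summable, and for large $d$ each is at most $\eps/2$.

It remains to bound $\phi_0$. Suppose that a path in $\Sigma_0$ joins $B(x,R_0)$ to $\partial B(x,2R_0)$ and that no hole meets $B(x,2R_0)$.
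Then there is a sequence of $k:=\lceil d^2/2\rceil$ distinct black balls of radius at most $d$, in which consecutive balls intersect and the first
is centred in $B(x,2R_0)$. By the Mecke formula the expected number of such sequences is at most
$$ I:=p^k(2R_0)^d\int_{[0,d]^k}\prod_{i=1}^{k-1}(s_i+s_{i+1})^d\,\nu({\rm d}s_1)\cdots\nu({\rm d}s_k). $$
Put $g(s):=e^{d(s-1)/2}\geq e^{-d/2}$. The inequality $u\leq e^{u-1}$ gives $(s+s')^d\leq2^dg(s)g(s')$, so the integrand is at most
$e^d\,2^{dk}\prod_{i=1}^kg(s_i)^2$. By~\eqref{eq:tangent},
$$ \int_{[0,d]}g^2\,{\rm d}\nu\leq e^{-d}N(0)+\int_0^d d\,e^{d(s-1)}N(s)\,{\rm d}s\leq a(1+d^2)\leq2d^4. $$
Therefore $I\leq(2ed^3)^d(2/d)^k$. Together with~\eqref{eq:holes} this gives, for large $d$,
$$ \phi_0\leq(2ed^3)^d(2/d)^{d^2/2}+(4d^4+3)^de^{-d^2/8}\leq\eps. $$
So $\Sigma$ is almost surely thin, and~\eqref{eq:goal} completes the proof.
\end{proof}

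\subsection{White balls on a ribbon.\label{sec:ribbons}}

From now on $d$ is large and we set
$$ a:=d^{-29},\qquad \eta:=1/d,\qquad h:=\eta/100,\qquad L:=d^4. $$
In this section and the next we use only that $D(T)=a$, so the unit of length is arbitrary.
A white ball is {\em large} if its radius exceeds $d^6$, and {\em small} otherwise.

The next estimate is the reason for working in subspaces of bounded dimension: it loses only a power of $d$.

\begin{lemma}\label{lem:hit}
Let $F$ be a $k$-dimensional affine subspace, let $x\in F$ and let $\Delta,r>0$. The expected number of balls $B(c,s)$ with
$r<s\leq10r$ for which $B(c,(1+1/d)s)$ meets $F\cap B(x,\Delta)$ is at most $8(1+2d\Delta/r)^kM(r)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cover} there is a set of at most $(1+2d\Delta/r)^k$ points such that each point of $F\cap B(x,\Delta)$ is within distance $r/d$ of one of them.
The centre $c$ must lie within distance $(1+2/d)s$ of one of these points. A ball of this radius has volume at most $e^2s^d\leq8s^d$.
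\end{proof}

Let $e_1$ be the first coordinate vector, so that $\norm{e_1}\leq1$ by~\eqref{eq:john}. Our ribbons are made of the parallelograms
$$ P(x,y):=\{w+u\eta e_1 : w\in[x,y],\ -1\leq u\leq1\}, $$
where $[x,y]$ is the line segment from $x$ to $y$. We let $G(w,w',w'')$ be the event that $P(w,w')\cup P(w',w'')$ contains a path of diameter
more than $d^{-2}$ that is covered by small white balls. This event is increasing in the process of small white balls.

\begin{lemma}\label{lem:G}
For large $d$, if $\norm{w-w'}\leq2$ and $\norm{w''-w'}\leq2$, then $\Prob(G(w,w',w''))\leq\frac12d^{-18}$.
\end{lemma}

\begin{proof}
Both parallelograms lie in $X:=F\cap B(w',3)$ for some three-dimensional affine subspace $F$. Put $R:=d^{-2}/4$.
We apply Lemma~\ref{lem:hit} and~\eqref{eq:M} to each of the $O(\ln d)$ values $r=R,10R,100R,\dots$ below $d^6$. This shows that the probability that
a ball with radius in $(R,d^6]$ meets $X$ is $O(ad^{10}\ln d)$.

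For the smaller balls we use Lemma~\ref{lem:multiscale} in $F$, with $R_0=10^{-j}R$, taking for $\Sigma_n$ the trace on $F$ of the white balls of radius
at most $R_n$. Lemma~\ref{lem:hit} and~\eqref{eq:M} give $\psi_n\leq\eps/2$ for $\eps:=48(1+40d)^3da=O(ad^4)$, and $\eps\leq\frac12\cdot1000^{-3}$ for large $d$.
If $j$ is large enough then $\phi_0\leq N(0)(2R_0)^d\leq\eps$. Hence $\phi_j\leq\eps$.

Now cover $X$ by $O(d^6)$ balls $B(y,R)$ with $y\in F$. A path in $X$ of diameter more than $4R$ joins $B(y,R)$ to $\partial B(y,2R)$ for one of these $y$.
So $\Sigma_j$ contains such a path with probability $O(ad^{10})$. Altogether, the probability of $G(w,w',w'')$ is $O(d^{-19}\ln d)$.
\end{proof}

\subsection{The exploration.\label{sec:explore}}

Let $E\subseteq\R^d$ be the plane of the first two coordinates, which we identify with $\R^2$. Let $\pi$ be the orthogonal projection onto $E$
and write $x^\perp:=x-\pi(x)$. To a site $v\in\Z^2$ we associate the square $Q_v:=hv+[-h/2,h/2)^2$ and the {\em column} $\pi^{-1}(Q_v)$.
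A {\em position for $v$} is a point $x$ in this column with $|x^\perp|\leq L$.

Let $u,v$ be nearest neighbours in $\Z^2$ and let $x$ be a position for $u$. Note that $|\pi(x)-hv|\leq2h$.
A {\em step from $x$ into $v$} is a pair of points $(z,y)$ such that:
\begin{itemize}
\item[{\bf(i)}] $y$ is a position for $v$, and is the centre of a black ball of radius at least one;
\item[{\bf(ii)}] $|\pi(z)-hv|\leq2h$ and $|z^\perp|\leq L+1$, and both $\norm{z-x}$ and $\norm{y-z}$ lie in $[1/2,2]$;
\item[{\bf(iii)}] $P(x,z)\cup P(z,y)$ is covered by $B(x,1)$ and the black balls.
\end{itemize}

\begin{proposition}\label{prop:criterion}
The following holds for large $d$. Suppose that there is a measurable rule which, given any $u,v,x$ as above, inspects only the black balls centred
in the column of $v$ and finds a step from $x$ into $v$ with probability at least $1-d^{-18}$. Then there is an unbounded black cluster with positive probability.
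\end{proposition}

\begin{proof}
Put $\rho:=2d^6$. Call a site $v$ {\em blocked} if $hv\in B(c,s+2L)$ for some large white ball $B(c,s)$.

We grow a tree of {\em active} sites, each active site $v$ carrying two points $z_v,x_v$. Initially only the origin is active, with $z_0=x_0=0$.
A site $v$ is {\em eligible} if it is not active, has not been tested, is not blocked, has an active neighbour, and satisfies $\norm{hv-hv'}>2\rho$
for every site $v'$ whose test has failed. As long as there are eligible sites, we select an eligible site $v$ and an active neighbour $u$ according to
some fixed order, and test $v$ as follows.
\begin{itemize}
\item[{\bf a)}] We apply the rule to look for a step $(z,y)$ from $x_u$ into $v$. If it finds none, the test fails.
\item[{\bf b)}] If it finds a step but $G(z_u,x_u,z)\cup G(x_u,z,y)$ occurs, the test fails as well.
\end{itemize}
Otherwise $v$ becomes active, with parent $u$ and with $z_v:=z$ and $x_v:=y$.

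The points $z_u,x_u,z,y$ all project to within Euclidean distance $3h$ of $hv$. So the parallelograms involved in {\bf b)} lie within distance
$L+1+3h+\eta\leq2L$ of $hv$. Since $v$ is not blocked, they meet no large white ball. Moreover, the event in {\bf b)} depends only on the
small white balls centred in $B(hv,\rho)$.

\vspace{1ex}\noindent{\em Tests rarely fail.}
Condition on the large white balls, and fix a possible sequence of outcomes (success or failure) of the first few tests, after which $v$ is to be tested.
Let $\mathcal H$ be the event that these outcomes occur. Both $\mathcal H$ and $x_u$ are determined by the white balls and the black balls centred in columns other
than that of $v$. So, given $\mathcal H$, a failure of type {\bf a)} has probability at most $d^{-18}$.

For type {\bf b)}, condition also on the black balls and on the small white balls centred outside $B(hv,\rho)$. The black balls and the prescribed
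outcomes determine all points used so far, as well as $(z,y)$. The earlier failures are determined by what we have conditioned on, since $B(hv',\rho)$ is disjoint from
$B(hv,\rho)$ for each failed site $v'$. Each earlier success is a decreasing event. So $\mathcal H$ is decreasing in the process of small white balls centred in
$B(hv,\rho)$, while the event in {\bf b)} is increasing in it. By the Harris-FKG inequality and Lemma~\ref{lem:G}, a failure of type {\bf b)}
has probability at most $d^{-18}$ given $\mathcal H$.

We can therefore apply Lemma~\ref{lem:domination}, conditionally on the large white balls. It provides a set of {\em marked} sites that contains all failed sites,
in which each site is included with probability $d^{-17}$, independently of the other sites and of the large white balls.

\vspace{1ex}\noindent{\em The tree is infinite with positive probability.}
Put $R_0:=3\rho$. Let $\Sigma_0$ be the union of the sets $E\cap B(hv,R_0)$ over the marked sites $v$. For $n\geq1$, let $\Sigma_n$ be the union of $\Sigma_0$ and
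the sets $E\cap B(c,s+3L)$, over the large white balls $B(c,s)$ with $s+3L\leq R_n$. These sets satisfy the independence assumption of
Lemma~\ref{lem:multiscale} in the space $(E,\norm{\cdot})$.

By~\eqref{eq:john}, a ball of radius $2R_0$ contains $O((dR_0/h)^2)=O(d^{16})$ of the points $hv$. Hence $\phi_0=O(1/d)$.
A large white ball that is added in passing from $\Sigma_n$ to $\Sigma_{n+1}$ has $R_n/10<s\leq10R_n$ and $s+3L\leq(1+1/d)s$. So Lemma~\ref{lem:hit} gives
$$ \psi_n=O(d^2)\cdot\left(M(R_n/10)+M(R_n)\right). $$
This is summable in $n$, and it is $O(ad^3)$ by~\eqref{eq:M}. For large $d$ we conclude that $\Sigma=\bigcup_n\Sigma_n$ is almost surely thin. It is simple by {\bf(A1)}.

Call $v$ {\em clear} if the closure of $Q_v$ is not contained in $\Sigma$. By~\eqref{eq:thin} there is almost surely an infinite nearest-neighbour path of clear
sites. The law of $\Sigma$ is invariant under translations by $h\Z^2$, so with positive probability such a path starts at the origin. Suppose this happens.
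A clear site $v$ is not blocked, and has $\norm{hv-hv'}>2\rho$ for every marked site $v'$. In particular its test cannot fail. So at any stage the first inactive
site on the path is eligible. The exploration therefore never stops and, as only neighbours of active sites are tested, the tree is infinite.

\vspace{1ex}\noindent{\em An infinite tree gives an unbounded cluster.}
Let $0,v_1,v_2,\dots$ be an infinite branch, and rename the points $x_{v_1},z_{v_2},x_{v_2},z_{v_3},\dots$ as $w_0,w_1,w_2,\dots$.
Let $\gamma:[0,\infty)\to\R^d$ interpolate linearly between the values $\gamma(i)=w_i$, and define the ribbon
$$ \Phi(t,u):=\gamma(t)+u\eta e_1,\qquad (t,u)\in H:=[0,\infty)\times[-1,1]. $$
By {\bf(i)} and {\bf(iii)}, $\Phi(H)$ is covered by black balls. It meets no large white ball, and none of the events $G(w_{i-1},w_i,w_{i+1})$ occurs.
Let $X\subseteq H$ be the preimage of the union of the white balls. This is a simple set.

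Suppose that a path in $X$ joins the top of $H$ to the bottom. If the range of its first coordinate contains an interval $[i,i+1]$ with $i$ an integer,
then a subpath crosses $[i,i+1]\times[-1,1]$ from left to right. By {\bf(ii)} the image of this subpath has diameter at least $1/2-2\eta>d^{-2}$.
Otherwise the whole path lies in some $[i-1,i+1]\times[-1,1]$ with $i\geq1$. On $[i-1,i+1]$ the first coordinate of $\gamma$ varies by at most $6h$. So the images of the two
endpoints are at Euclidean distance at least $2\eta-6h>\eta$, and by~\eqref{eq:john} the image of the path has diameter more than $\eta/d=d^{-2}$.
In both cases one of the events $G(w_{j-1},w_j,w_{j+1})$ occurs, a contradiction.

By Lemma~\ref{lem:duality}, $H\setminus X$ has an unbounded path component. By~\eqref{eq:colour} its image under $\Phi$ lies in a black cluster. This image is
unbounded because the sites $v_i$ are distinct.
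\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}.\label{sec:wrap}}

To apply Proposition~\ref{prop:criterion} we must show that there is enough room for a step.
For a convex set $W=-W$ contained in $\{w:|w|\leq3d\}$, put
$$ W_0:=\{w\in W:\pi(w)\in(-h/2,h/2)^2\}. $$
The set $W$ meets at most $(6d/h+2)^2\leq10^6d^4$ columns, and by~\eqref{eq:anderson} none of them contains more of its volume than the central one. Hence
\begin{equation}\label{eq:column}
\vol(W_0)\geq10^{-6}d^{-4}\vol(W).
\end{equation}

\begin{lemma}\label{lem:room}
For large $d$ the following holds. Let $2\leq\Lambda\leq3$, let $u,v$ be neighbours and let $x$ be a position for $u$. Then the positions $y$ for $v$
with $\norm{y-x}\leq\Lambda-2\eta$ form a set of volume at least $2d^{-5}\Lambda^d$.
\end{lemma}

\begin{proof}
Let $x_*$ be the point with $\pi(x_*)=hv$ for which $x_*^\perp$ is obtained by moving $x^\perp$ a Euclidean distance $\min(\eta,|x^\perp|)$ towards the origin.
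Then $|x_*^\perp|\leq L-\eta$ and $\norm{x_*-x}\leq\eta+2h\leq2\eta$.

Let $W:=B(0,\Lambda-4\eta)$, and consider $y=x_*+w$ with $w\in W_0$ and $\langle w,x_*^\perp\rangle\leq0$. Then $y$ lies in the column of $v$,
$\norm{y-x}\leq\Lambda-2\eta$, and
$$ |y^\perp|^2\leq|x_*^\perp|^2+|w|^2\leq(L-\eta)^2+9d^2\leq L^2. $$
So $y$ is a position for $v$. By the symmetry of $W_0$, these points $y$ form a set of volume at least $\frac12\vol(W_0)$.
Since $\vol(W)\geq\Lambda^d(1-2/d)^d\geq\Lambda^d/10$ for large $d$, the claim follows from~\eqref{eq:column}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound let $p:=d^{35}2^{-d}$, and recall that $N(1)=a=d^{-29}$.
Given $u,v,x$, consider the positions $y$ for $v$ with $1<\norm{y-x}\leq2-2\eta$. By Lemma~\ref{lem:room} they form a set of volume at least $d^{-5}2^d$.
The number of black balls of radius at least one that are centred in this set is Poisson distributed, with mean at least $pa\,d^{-5}2^d=d$.

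With probability at least $1-e^{-d}\geq1-d^{-18}$ there is such a ball. In that case let $y$ be the lexicographically first of the centres, and put $z:=(x+y)/2$.
Conditions {\bf(i)} and {\bf(ii)} are immediate. Every point of $[x,y]$ is within distance $1-\eta$ of $x$ or of $y$, which gives {\bf(iii)}.
Proposition~\ref{prop:criterion} now shows that $p_c\leq p$.
\end{proofof}

\subsection{Derivation of Theorem~\ref{thm:betaprime}.\label{sec:betaprime}}

Here the intermediate point $z$ of a step will be the centre of a second, smaller black ball, as in the two-radius Boolean models of~\cite{GM16,GM18}.

\begin{proofof}{Theorem~\ref{thm:betaprime}}
Choose $T<0$ with $D(T)=a=d^{-29}$. For $\beta=d/2+2$ and $r=\xi\sqrt{|T|}$, the quantity $r^dN_T(r)$ is proportional to
$$ g(\xi):=\frac{(1+\xi^{-2})^{-d/2}}{1+\xi^2}. $$
The maximum of $g$ is attained at $\xi^2=d/2$ and is at most $2/d$. Both $g(\sqrt d)$ and $g(4\sqrt d)$ are at least $e^{-1/2}/(17d)\geq1/(30d)$.
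Taking $4\sqrt{d|T|}$ as the unit of length, we therefore have
$$ a/60\leq N(1)\leq a,\qquad N(1/4)\geq4^da/60. $$

Let $p:=d^{36}5^{-d/2}$ and let $u,v,x$ be given. By Lemma~\ref{lem:room} with $\Lambda=\sqrt5$, the positions $y$ for $v$ with $2<|y-x|\leq\sqrt5$
form a set of volume at least $d^{-5}5^{d/2}$. With probability at least $1-e^{-d^2/60}$ it contains the centre of a black ball of radius at least one.
Let $y$ be the lexicographically first such centre, put $\bar x:=(x+y)/2$, and consider the lens
$$ W:=\left\{w : |\bar x+w-x|\leq\tfrac54-3\eta \text{ and } |\bar x+w-y|\leq\tfrac54-3\eta\right\}. $$
This set is convex and symmetric, and all its points satisfy $|w|^2\leq\frac{25}{16}-1<1$. It contains a double cone with axis parallel to $y-x$,
with apexes at distance $1/10$ from the origin, whose base is a $(d-1)$-dimensional ball of radius
$$ \sqrt{\left(\tfrac54-3\eta\right)^2-\tfrac54}=\tfrac{\sqrt5}4\left(1-O(1/d)\right). $$
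For large $d$ the Lebesgue measure of the unit ball of $\R^{d-1}$ exceeds that of the unit ball of $\R^d$. So $\vol(W)$ is at least an absolute constant times
$d^{-1}(\sqrt5/4)^d$, and~\eqref{eq:column} gives $\vol(W_0)\geq d^{-6}(\sqrt5/4)^d$.

The translate $W_0+\bar x^\perp+hv$ lies in the column of $v$. The black balls with radius in $[1/4,1)$ are independent of $y$. The expected number of them centred in
this translate is at least
$$ p\left(N(1/4)-N(1)\right)d^{-6}(\sqrt5/4)^d\geq d/100. $$
If there are any, let $z$ be the lexicographically first centre. As $|hv-\pi(\bar x)|\leq2h\leq\eta$, both $|z-x|$ and $|z-y|$ are at most $\frac54-2\eta$. As $|y-x|>2$, both are at least $\frac34$.
Also $|z^\perp|\leq L+1$, so {\bf(i)} and {\bf(ii)} hold. Every point of $[x,z]\cup[z,y]$ is within distance $1-\eta$ of $x$ or $y$, or within distance $\frac14-\eta$ of $z$.
This gives {\bf(iii)}.

We have found a step with probability at least $1-e^{-d^2/60}-e^{-d/100}$, which exceeds $1-d^{-18}$ for large $d$. Proposition~\ref{prop:criterion} gives $p_c\leq p$.
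\end{proofof}

\appendix

\section{The deferred proofs.}

\subsection{Proof of Lemma~\ref{lem:duality}.}

For large $n$ consider the quadrilateral $H_n:=H\cap\{t\leq n\}$. The set $X\cap H_n$ is a finite union of compact convex sets, so its connected components
are path connected. By assumption none of them joins the top of $H_n$ to the bottom. By planar duality, some path in $H_n\setminus X$
joins the left side to the right side. The left side does not depend on $n$, and removing $X$ from it leaves finitely many intervals.
One of these intervals contains the starting point of such a path for infinitely many $n$. Its path component in $H\setminus X$ is unbounded.
\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:domination}.}

Suppose that $v$ is about to be tested, and that its conditional probability of failure is $q'\leq q$. We include $v$ if the test fails. If the test succeeds, we include
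$v$ with probability $(q-q')/(1-q')$, using fresh randomness. Given all earlier outcomes and inclusions, $v$ is then included with probability exactly $q$.
Sites that are never tested are included independently with probability $q$.

For a finite set $S\subseteq\Z^2$, let $Y_n$ be the product over $v\in S$ of the indicator that $v$ is included, if $v$ is among the first $n$ sites tested, and of $q$ otherwise.
Then $(Y_n)$ is a bounded martingale, so all of $S$ is included with probability $\mathbb E\lim_nY_n=Y_0=q^{|S|}$. This identifies the law of the set of included sites.
\hfill$\blacksquare$

\end{document}
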